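# Globally Optimal Pairing of Two-Dimensional Dirac Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the BCS problem for Dirac fermions on the $\pi$-flux square lattice with on-site and nearest-neighbor attraction, without any ansatz for the pair field. At every temperature, doping and coupling, an explicit state with three real amplitudes minimizes the free energy over all spatial patterns and spin structures. The single-bond phase proposed for this system is never a global minimum. A fully gapped triplet pair-density wave takes its place, and a coexistence phase replaces the first-order line. Beyond the pairing approximation, we prove that the exact ground state phase separates well before bond pairing can set in at unit filling. At weak coupling and finite doping, triplet pairing survives the competition with all density waves in unrestricted Hartree-Fock-Bogoliubov theory.

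---

Optical lattices with artificial gauge fields make it possible to study how Dirac fermions pair. Lim, Lazarides, Hemmerich and Morais Smith showed that a Bose-Fermi mixture in a staggered flux yields Dirac fermions with tunable on-site and nearest-neighbor attraction [1,2]. From a five-parameter singlet ansatz they obtained an $s$-wave phase, a phase with one paired bond per unit cell, a first-order line between the two, and a superconducting dome. They left the competition with charge-density waves open. Later studies treated on-site pairing in a flux [3], proposed a triplet Kekulé superconductor on the honeycomb lattice [4], and compared bond-pairing patterns at flux $\pi$ [5]. Closest to our work, Shaffer and Santos identified a triplet pair-density wave as a weak-coupling instability of the $\pi$-flux lattice [6]. These studies compare selected channels or locate instabilities. To our knowledge, the global minimum with bond attraction has not been determined.

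In this Letter, we determine it for all parameters, which gives the complete mean-field phase diagram and the dome. The method uses concavity in the square of the one-particle Hamiltonian, an idea of Kennedy and Lieb [7] also used for the on-site Hubbard model [8]. The new step is that, at flux $\pi$, the resulting bound depends on only four numbers and its minimum is always attained, even with bond fields. We then restore the terms that the pairing approximation omits, first in the exact many-body problem and then in Hartree-Fock-Bogoliubov theory.

***The Model and Its Pair Fields***: We use an $L\times L$ torus with even $L\ge6$, and set $N=L^2$ and $k_B=1$. The effective Hamiltonian of Ref. [1] is

$$H=\sum_{ij,\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}-g_0\sum_j n_{j\uparrow}n_{j\downarrow}-g_1\sum_{<ij>}n_in_j .\tag{1}$$

Here $g_0,g_1>0$, $|h_{ij}|=t$ for nearest neighbors, and each bond is counted once in the last sum. Except in Result 2, the flux is $\pi$ and we take the real gauge $h=2tx$, with

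$$x=\tfrac12(X+X^{-1}+Y+Y^{-1}),\qquad (X\psi)_j=\psi_{j+e_1},\qquad (Y\psi)_j=(-1)^{j_1}\psi_{j+e_2}.\tag{2}$$

Thus $x_{ij}=\eta_{ij}/2$ on bonds, with signs $\eta_{ij}$ that are constant along each lattice line. Since $XY=-YX$, plane waves diagonalize $x^2$, with eigenvalues $\epsilon_k^2=\cos^2k_1+\cos^2k_2$. The spectrum of $x$ is symmetric about zero. For a function $w$ we write $\langle w\rangle=N^{-1}{\rm tr}\,w(x)$, so that $\langle x\rangle=0$ and $\langle x^2\rangle=1$.

For perpendicular unit vectors $e,e'$, the matrix $w(x)$ has the elements

$$w_{jj}=\langle w\rangle,\quad w_{j+e,j}=\tfrac12\eta_{j+e,j}\langle xw\rangle,\quad w_{j+e,j-e}=\langle(x^2-1)w\rangle,\quad w_{j+e,j+e'}=0.\tag{3}$$

Indeed, an even $w$ is a function of $\epsilon_k^2$, so it connects only sites that differ by a vector in $2\mathbb Z^2$. By the symmetry $k_1\leftrightarrow k_2$, its element at distance $2e$ is the average of $\frac12(\cos2k_1+\cos2k_2)w=(\epsilon_k^2-1)w$. An odd $w$ equals $x\tilde w$ with $\tilde w$ even. It connects only opposite sublattices, and its bond element is $\frac12\eta[\langle\tilde w\rangle+\langle(x^2-1)\tilde w\rangle]$.

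The magnetic translations $T_1=(-1)^{j_2}X$ and $T_2=(-1)^{j_1}Y$ commute with $X$ and $Y$, and anticommute with each other. The real antisymmetric matrices $K_\nu=(T_\nu-T_\nu^{-1})/2$ therefore satisfy

$$[K_\nu,x]=0,\qquad K_1K_2=-K_2K_1,\qquad -K_1^2-K_2^2=2-x^2 .\tag{4}$$

Let $r=(j,\sigma)$, and write the interaction as $-\sum_{\{rs\}}g_{rs}n_rn_s$, summed over unordered interacting pairs. A pair field is any complex antisymmetric matrix $\Delta_{rs}$ supported on these pairs. Its BCS free energy is

$$F[\Delta]=-\mu N+\sum_{\{rs\}}\frac{|\Delta_{rs}|^2}{g_{rs}}-\frac14{\rm Tr}f(\mathcal D^2),\qquad 
\mathcal D=\begin{pmatrix}h-\mu&\Delta\\ \Delta^\dagger&\mu-h\end{pmatrix}.\tag{5}$$

Here $f(y)=2T\ln[2\cosh(\sqrt y/2T)]$, which becomes $\sqrt y$ at $T=0$. The function $f$ is strictly concave.

Equation (5) uses the pairing terms of Wick's theorem, in which singlet and triplet bonds have the same coupling. The decoupling of Ref. [2] keeps only singlet bonds, with twice this coupling. Its free energy is Eq. (5) with $g_1$ doubled, restricted to five singlet amplitudes that are uniform in the staggered gauge.

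***Finding the Global Minimum***: We now minimize over all pair fields.

**Result 1.** *For all $T\ge0$, $\mu$, $g_0$ and $g_1$, the functional (5) has a global minimizer*

$$\Delta=(a+bx)\,i\sigma_y+d\,(K_1+K_2)\,\sigma_x .\tag{6}$$

*The real amplitudes $a,b,d$ minimize*

$$\frac FN=-\mu+\frac{a^2}{g_0}+\frac{b^2+d^2}{g_1}-\langle f(E^2)\rangle,\qquad E^2=(2tx-\mu)^2+(a+bx)^2+d^2(2-x^2).\tag{7}$$

*Every global minimizer has this quasiparticle spectrum, commutes with $x$, and has period two in both directions. Away from the half-line $g_0=g_1\ge4\sqrt2\,t$, the numbers $a^2,ab,b^2,d^2$ are unique and depend continuously on all parameters, also for $L\to\infty$.*

We first derive a lower bound. Regard $\Delta_{ij}$ as a $2\times2$ spin matrix, and use the inner product $(u,v)=\frac12{\rm Re\,tr}\,uv^\dagger$. At each site define

$$u_0=\Delta_{jj},\qquad u_e=\eta_{j+e,j}\Delta_{j+e,j},\qquad p_\nu=u_{e_\nu}+u_{-e_\nu},\qquad m_\nu=u_{e_\nu}-u_{-e_\nu}.$$

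With a bar for the average over sites, put

$$A=\overline{|u_0|^2},\quad B=\tfrac12\overline{(u_0,p_1+p_2)},\quad C=\tfrac12\overline{|p_1|^2+|p_2|^2},\quad D=\tfrac12\overline{|m_1|^2+|m_2|^2}.$$

By the Cauchy-Schwarz inequality, these numbers lie in the convex cone $A,C,D\ge0$, $B^2\le AC$. The quadratic term in Eq. (5) equals $N[A/g_0+(C+D)/g_1]$.

Only the elements (3) enter ${\rm Tr}\,w(x)\Delta\Delta^\dagger=\sum_{ijl}w_{li}\,{\rm tr}\,\Delta_{ij}\Delta_{lj}^\dagger$. They give

$$\frac1{2N}{\rm Tr}\,w(x)\Delta\Delta^\dagger=(A+C+D)\langle w\rangle+2B\langle xw\rangle+(C-D)\langle(x^2-1)w\rangle=\langle wP\rangle,\tag{8}$$

where

$$P(x)=A+2Bx+Cx^2+D(2-x^2).$$

The same identity holds for $\Delta^\dagger\Delta$, which is the complex conjugate of $\Delta\Delta^\dagger$.

Now let $w(x)$ be the projector on one eigenspace of $x$. The mean of $\mathcal D^2$ on this eigenspace, including spin and Nambu indices, is $E^2=(2tx-\mu)^2+P$. Applying Jensen's inequality on each eigenspace yields

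$$\frac{F[\Delta]}N\ \ge\ \mathcal F(A,B,C,D)\equiv-\mu+\frac A{g_0}+\frac{C+D}{g_1}-\langle f(E^2)\rangle .\tag{9}$$

Since $f$ is strictly concave, equality holds if and only if $\mathcal D^2=E^2(x)$, that is,

$$[x,\Delta]=0,\qquad \Delta\Delta^\dagger=P(x).\tag{10}$$

The function $\mathcal F$ is convex, grows at infinity, and is strictly convex in $P$. Hence it has a minimum on the cone, and the minimizing polynomial $P$ is unique. Let $W=f'(E^2)=\tanh(E/2T)/2E$. By convexity, a point is a minimum exactly when

$$\langle(a'+b'x)^2W\rangle\le\frac{a'^2}{g_0}+\frac{b'^2}{g_1}\ \text{ for all real }a',b',\qquad \langle(2-x^2)W\rangle\le\frac1{g_1},\tag{11}$$

with equality in every channel that is present. This means equality in the first condition on the range of the matrix $\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$, and in the second if $D>0$.

We will use the following observation twice.

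(∗) *If at a minimum $E^2$ is even in $x$ and $\langle x^2W\rangle=1/g_1$, then $E$ is constant and $g_1\ge4\sqrt2\,t$.*

To see this, note that Eq. (11) gives $\langle(x^2-1)W\rangle\ge0$. Since $W$ decreases strictly with $E^2$, this covariance has the sign opposite to that of $4t^2+C-D$, the coefficient of $x^2$ in $E^2$. Thus $D>0$. The second condition in Eq. (11) is then an equality, so the covariance and the coefficient both vanish. Finally, $g_1=1/W\ge2E\ge2\max|2tx-\mu|\ge4\sqrt2\,t$.

Suppose that a minimum has $AC>B^2$. Then $\langle W\rangle=1/g_0$, $\langle xW\rangle=0$ and $\langle x^2W\rangle=1/g_1$. The middle equation forces $E^2$ to be even, since a linear term would give $x[W(x)-W(-x)]$ a fixed sign. By (∗), we have $g_0=g_1\ge4\sqrt2\,t$. On this half-line the shift

$$(A,B,C,D)\to(A-2s,B,C+s,D+s)$$

changes neither $P$ nor $\mathcal F$, and we may increase $s$ until $AC=B^2$.

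Hence there is always a minimum of the form $(a^2,ab,b^2,d^2)$. The field (6) has exactly these parameters. By Eq. (4) and $\sigma_x\sigma_y=-\sigma_y\sigma_x$, it satisfies Eq. (10), so it attains the bound.

Two different minima share $P$, and therefore differ by the shift above. Along this shift $AC-B^2$ is strictly concave, so their midpoint has $AC>B^2$. This proves uniqueness away from the half-line. Continuity follows, because the minima are locally bounded and every limit of minima is a minimum. These arguments apply unchanged when $\langle\cdot\rangle$ is a Brillouin-zone integral.

It remains to solve $[x,\Delta]=0$. The on-site and bond parts commute with $x$ separately, because their commutators connect opposite and equal sublattices, respectively. The on-site part is therefore uniform. For the bond part, the $(j+e,j-e)$ element shows that $\eta_{j+e,j}\Delta_{j+e,j}$ is constant along each lattice line. Call its values $v_1(j_2)$ for $e=e_1$ and $v_2(j_1)$ for $e=e_2$. The two paths across a plaquette have opposite signs, so the two diagonals give

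$$v_1(j_2)+v_1(j_2+1)=v_2(j_1)+v_2(j_1+1)=-[v_1(j_2)+v_1(j_2+1)]^T .\tag{12}$$

These sums are thus constant, which gives period two and completes the proof.

***Superconducting Phases and the Dome***: In the single-bond state of Ref. [1], paired and unpaired bonds alternate along a lattice line. It is therefore not a global minimum of Eq. (5) for any parameters.

For a minimizer, $p_\nu=v_\nu-v_\nu^T$ and $m_\nu=v_\nu+v_\nu^T$. Hence $a^2$, $b^2$ and $d^2$ are its on-site, bond-singlet and bond-triplet weights. If $a=b=0$, the $v_\nu$ are symmetric and the sums in Eq. (12) vanish. Since $K_1^2$, $K_2^2$ and $K_1K_2$ are linearly independent, Eq. (10) then gives the complete set of minimizers:

$$\Delta=K_1M_1+K_2M_2,\qquad M_\nu^T=M_\nu,\qquad M_\nu M_\nu^\dagger=d^2,\qquad M_1M_2^\dagger=M_2M_1^\dagger .\tag{13}$$

A magnetic translation reverses the relative sign of the two terms. These states are triplet pair-density waves of the kind considered in Ref. [6]. The pair momenta $(0,\pi)$ and $(\pi,0)$ always occur with equal weight, and the spectrum is fully gapped for $|\mu|<2\sqrt2\,t$.

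Consider $\mu=0$ and $g_1<4\sqrt2\,t$, which includes the coupling window of Ref. [1]. Uniqueness and the symmetry $x\to-x$ give $ab=0$, and (∗) then gives $b=0$. The phase diagram at every temperature is fixed by

$$g_0\langle W\rangle\le1,\qquad g_1\langle(2-x^2)W\rangle\le1,\tag{14}$$

with equality for $a\ne0$ and $d\neq0$, respectively. The possible phases are normal, $s$-wave, triplet, and $s$-wave plus triplet, and all transitions are continuous. The regions $a\ne0$ and $d\ne0$ are open. A path from the $s$-wave to the triplet phase that avoids the normal phase must therefore cross the coexistence phase.

For $T=0$ and $L\to\infty$, the Dirac sea is the global minimum exactly when $g_0\le g_{0c}$ and $g_1\le g_{1c}$, where

$$g_{0c}=\frac{4t}{I_{-1}}\approx3.11\,t,\qquad g_{1c}=\frac{4t}{2I_{-1}-I_1}\approx2.48\,t .\tag{15}$$

Here $I_p=\langle|x|^p\rangle=\sum_n\binom{p/2}{2n}\binom{2n}{n}^2 16^{-n}$, which follows from $\epsilon_k^2=1+\cos(k_1+k_2)\cos(k_1-k_2)$. The series gives $I_1\approx0.958$. The formulas of Clausen and Gauss give $I_{-1}=\pi/[\Gamma(\frac58)\Gamma(\frac78)]^2\approx1.286$. The on-site threshold is half the value $6.2\,t$ found in Ref. [2] with a field that is uniform in the staggered gauge. Since $W\le1/(4t|x|)$, bond pairing at $\mu=0$ requires $g_1>g_{1c}$ for every $g_0$ and $T$.

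At arbitrary $\mu$, the normal state is the global minimum if and only if Eq. (11) holds with $E=|2tx-\mu|$. This determines the dome exactly, and no modulated state or first-order transition can pre-empt it. Because $W$ decreases with $T$, the re-entrance found in Ref. [2] does not occur.

Put $x_F=\mu/2t$, and assume $0<|x_F|<\sqrt2$ and $|x_F|\ne1$. For smooth $w$ we have $\langle wW\rangle=\nu\,w(x_F)\ln(t/T)+O(1)$, where $\nu$ is the density of states per site and spin. At weak coupling, Eq. (11) gives

$$T_c=t\,e^{-1/\lambda+O(1)},\quad \lambda=\max(\lambda_s,\lambda_t),\quad \lambda_s=\nu(g_0+g_1x_F^2),\quad \lambda_t=\nu g_1(2-x_F^2).\tag{16}$$

The density $\nu$ vanishes at the Dirac point and diverges at $|x_F|=1$, which corresponds to doping $\delta=1/2$. The triplet wins when $g_0<2g_1(1-x_F^2)$. For $g_0<2g_1$, the dome thus has a triplet flank on the Dirac side and a singlet flank at high doping.

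***Competition with Density Instabilities***: Equation (5), like the treatment in Refs. [1,2], omits the Hartree and Fock terms. Our next statement involves no approximation.

**Result 2.** *For any flux and any particle number, suppose that*

$$g_1(g_0+4g_1)>5t^2 .\tag{17}$$

*Then every ground state of Eq. (1) is phase separated: on average, all but $O(L)$ bonds join two empty or two doubly occupied sites. No finite-range pair operator has long-range order.*

We use a cluster decomposition, as in Refs. [9], with five-site stars as clusters. Let $q_j=n_j-1$, and let $H_0$ be the kinetic term. Adding $(g_0/2+4g_1)\sum_jn_j$ to $H$ gives $H_0+V$, where

$$V=\frac{g_0}2\sum_j(1-q_j^2)+g_1\sum_{<ij>}(1-q_iq_j)\ge0 .$$

With the normalized orbital $b_\sigma=(2t)^{-1}\sum_eh_{j,j+e}c_{j+e,\sigma}$, we have $2(H_0+V)=\sum_jH_j$ and

$$H_j=2t\sum_\sigma(c_{j\sigma}^\dagger b_\sigma+{\rm h.c.})+g_0(1-q_j^2)+g_1[4-q_j(n_b-1+z)].\tag{18}$$

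Here $z+3$ counts the fermions in the three other orbitals on the neighbors of $j$. It commutes with $H_j$, and $|z|\le3$.

Set $G=g_0+4g_1$. For $n_j=0,1,2$, the diagonal energies are $g_1(3+n_b+z)$, $G$ and $g_1(5-n_b-z)$. There are three cases.

- For $n_j+n_b=0$ or $4$, there is no hopping and the energy is nonnegative.
- For $n_j+n_b=1$ or $3$, an amplitude $2t$ couples the energy $G$ to an energy of at least $g_1$. The block is nonnegative if $g_1G\ge4t^2$.
- For $n_j+n_b=2$, the triplets have energy $G$. The singlet couples with amplitude $2\sqrt2\,t$ to the two energies $g_1(5\pm z)$. This block is nonnegative if $g_1G\ge80t^2/(25-z^2)$, and the right side is at most $5t^2$.

Thus $H_0+V\ge0$ whenever $g_1G\ge5t^2$. Rescaling both couplings gives $H_0+V\ge\theta V$, with $\theta=1-\sqrt{5t^2/(g_1G)}>0$. Filling the lattice row by row with pairs produces a state of energy $O(L)$. Every ground state $\Psi$ therefore has $(\Psi,V\Psi)=O(L)$, which is the first claim.

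For the second, let $O_j$ be uniformly bounded operators that remove two fermions from a box of fixed size around $j$, containing at least two sites. Let $\Pi_j$ project on the states in which this box is entirely empty or entirely full. Then $\Pi_jO_j\Pi_j=0$. For distant $i$, it follows that

$$|(\Psi,O_i^\dagger O_j\Psi)|\le2\|O_i\|\,\|O_j\|\,\|(1-\Pi_j)\Psi\|.$$

The average over $i$ and $j$ is $O(L^{-1/2})$, which proves Result 2.

Condition (17) holds for all $g_0$ once $g_1>1.12\,t$. This is below $g_{1c}$, and even below $g_{1c}/2$. Bond pairing at unit filling is therefore pre-empted in the true ground state. The weak-coupling dome, in contrast, withstands the omitted terms.

**Result 3.** *Fix $g_0/g_1$ and a Fermi level $x_F$ as in Eq. (16). Let $\mu$ be the Hartree-Fock chemical potential of the uniform Fermi sea, which has density $n_0$ per spin. Minimize the full expectation of $H-\mu\sum_jn_j$ over all quasi-free states, with density matrix $\gamma$ and pair amplitude $\alpha$. For small $g_1/t$ and sufficiently large $L$, every minimizer has these properties.*

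*(i) Its energy lies below that of the Fermi sea by $Nt\,e^{-2/\lambda+O(1)}$.*

*(ii) Its charge and spin modulations obey $\sum_r(\gamma_{rr}-n_0)^2\le O(g_1/t)\sum_{\{rs\}}|\alpha_{rs}|^2$.*

*(iii) If $\lambda_t>\lambda_s$, the triplet share of $\sum_{\{rs\}}|\alpha_{rs}|^2$ tends to one as $g_1/t\to0$.*

The proof is in the Appendix. In this regime, it settles the charge-density-wave question of Ref. [1] within Hartree-Fock-Bogoliubov theory.

***Experimental Considerations***: The induced on-site and nearest-neighbor attractions estimated in Ref. [1] are about equal. For $g_0=g_1$, a homogeneous ground state requires $g_1\le t$, and at weak coupling the triplet wins for $x_F^2<1/2$. A repulsive Feshbach contribution lowers $g_0$ and widens both windows. The place to look for unconventional pairing is thus at dopings somewhat below $\delta=1/2$, where the two pair momenta of Eq. (13) would distinguish it from the $s$-wave state. As usual in two dimensions, $T_c$ marks a pairing scale and not the onset of true long-range order [10].

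***Conclusions***: We have solved the unrestricted BCS problem for attractive $\pi$-flux Dirac fermions at all temperatures, dopings and couplings. Its unconventional phase at unit filling is a gapped triplet pair-density wave. In the full Hamiltonian this phase is pre-empted by phase separation, while triplet pairing at weak coupling and finite doping is stable against all quasi-free competitors. Result 2 concerns exact ground states, whereas Results 1 and 3 are exact statements about variational theories. We have not proved superconducting long-range order in the many-body ground state. Such a proof was recently given for strong on-site attraction at zero flux and unit filling [11], and its extension to bond pairing remains open.

***Appendix: Proof of Result 3***: Set $t=1$ and $g=g_1$. By particle-hole symmetry we may take $x_F>0$. Constants in $O(\cdot)$ and $\lesssim$ depend only on $x_F$ and $g_0/g_1$. We take $L\to\infty$ at fixed $g$, and $\|\cdot\|$ now denotes the Hilbert-Schmidt norm.

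*The energy.* Quasi-free states satisfy $\gamma-\gamma^2\ge\alpha\alpha^\dagger$. Let $\gamma_0$ project on $x\le x_F$, and put $Q=\gamma-\gamma_0$. By Eq. (3), the Hartree-Fock Hamiltonian of $\gamma_0$ is $\xi=2t_*(x-x_F)$, where

$$2t_*=2+g\langle x\gamma_0\rangle,\qquad \mu=2t_*x_F-(g_0+8g)n_0 .$$

Wick's theorem gives the energy relative to the Fermi sea as $\mathcal E=\mathcal K-S+R$, with

$$\mathcal K={\rm Tr}\,\xi Q\ge0,\qquad S=\sum_{\{rs\}}g_{rs}|\alpha_{rs}|^2,\qquad R=\sum_{\{rs\}}g_{rs}\left(|Q_{rs}|^2-Q_{rr}Q_{ss}\right).$$

*The density bound.* We adapt the positive-density Lieb-Thirring argument of Refs. [12] to prove

$$\sum_rQ_{rr}^2\lesssim\mathcal K+o(N).\tag{A1}$$

Split $Q$ into blocks with respect to the empty ($+$) and occupied ($-$) levels, and let $Z=Q_{++}-Q_{--}$. Then $0\le Z\le1$, $Q^2\le Z$ and $\mathcal K={\rm Tr}|\xi|Z$. For $\omega=|\xi|+\varepsilon$ with fixed $\varepsilon>0$, we have ${\rm Tr}\,\omega Z\le\mathcal K+2\varepsilon N$.

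Let $\Pi_u$ project on $\omega>u$. The density of states is bounded near $x_F$, so for large $L$ we have $(1-\Pi_u)_{rr}\le\kappa u$, with $\kappa$ independent of $\varepsilon$. The triangle inequality gives

$${\rm Tr}\,\omega Z=\sum_r\int_0^\infty(\Pi_uZ\Pi_u)_{rr}\,du\ge\sum_r\int_0^\infty\left(\sqrt{Z_{rr}}-\sqrt{\kappa u}\right)_+^2du=\sum_r\frac{Z_{rr}^2}{6\kappa}.$$

This controls the diagonal blocks. For the others, take a real diagonal matrix $v$. Then

$$|{\rm Tr}\,vQ_{+-}|^2\le{\rm Tr}\,\omega Q^2\sum_{m\in+,\,n\in-}\frac{|v_{mn}|^2}{\omega_m+\omega_n}.$$

It suffices to bound the last sum by $O(\|v\|^2)$. Levels with $x_n\le0$ have denominators bounded away from zero. For the rest, enlarge the sum to all pairs with $|x_n|\le x_F<|x_m|$, using $|x|$ in the denominators, and evaluate it in plane waves. With $y(k)=\epsilon_k^2-x_F^2$, we then need

$$\sup_q\int d^2k\,\frac{\mathbf 1[y(k)\le0<y(k+q)]}{y(k+q)-y(k)}<\infty .\tag{A2}$$

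Modulo $\pi$, the Fermi curve $y=0$ is a single analytic oval with $\nabla y\neq0$. Away from it the integrand is bounded. Near it, use $s=-y(k)$ and a coordinate $\varphi$ along the oval. Call the denominator $J(s,\varphi)$, so that the domain is $0\le s<J$.

For small $q$ we have $|\partial_sJ|\le1/2$. On the domain this implies $s<2J(0,\varphi)$ and $J\ge\frac23J(0,\varphi)$, so the $s$ integral is at most $3$.

For the remaining $q$, we have $J\gtrsim s+|J(0,\varphi)|$ on the domain. The $s$ integral is therefore $\lesssim1+\big|\ln|J(0,\varphi)|\big|$. The analytic function $J(0,\cdot)$ is not identically zero, because no nonzero translation maps the oval into itself. By compactness, at each $(q,\varphi)$ one of finitely many $\varphi$-derivatives is uniformly bounded away from zero. The logarithm is thus uniformly integrable.

This proves Eq. (A2). Since $\varepsilon$ was arbitrary, Eq. (A1) follows, and hence

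$$\mathcal E\ge(1-O(g))\,\mathcal K-S-o(N).\tag{A3}$$

*The lower bound.* Let $E=\sqrt{\xi^2+\Lambda^2}$, with $\ell=\ln(1/\Lambda)$ of order $1/g$. Completing the square in $\gamma$ gives

$${\rm Tr}\,E\alpha\alpha^\dagger\le{\rm Tr}\,E(\gamma-\gamma^2)\le\mathcal K+{\rm Tr}\frac{(E-|\xi|)^2}{4E}=\mathcal K+O(\Lambda^2)N .\tag{A4}$$

Define the pair field $\Delta_{rs}=g_{rs}\alpha_{rs}$. Then ${\rm Tr}\,\alpha\Delta^\dagger=2S$. In terms of its four parameters, $S=S_e+S_o$, with $S_e=N(A/g_0+C/g)$ and $S_o=ND/g$.

The Cauchy-Schwarz inequality gives $N\nu P(x_F)\le\lambda_sS_e+\lambda_tS_o$. Also, $\langle P/E\rangle=2\nu\ell P(x_F)+O(A+C+D)$. Equation (8) therefore yields

$$\tfrac14{\rm Tr}\,E^{-1}\Delta\Delta^\dagger\le\ell(\lambda_sS_e+\lambda_tS_o)+O(g)S .\tag{A5}$$

Since $(2S)^2\le{\rm Tr}\,E\alpha\alpha^\dagger\;{\rm Tr}\,E^{-1}\Delta\Delta^\dagger$, we obtain

$$S\le[\lambda\ell+O(g)]\,[\mathcal K+O(\Lambda^2)N].$$

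Choose $\lambda\ell=1-\kappa'g$ with a large constant $\kappa'$. Equation (A3) then gives $\mathcal E\ge-Ne^{-2/\lambda+O(1)}$.

*The upper bound.* Take the BCS ground state of $\xi$ with a field (6) in the winning channel. This means $a=b=0$ for the triplet, and $d=0$, $(a,b)\propto(g_0,gx_F)$ for the singlet. Scale the field so that $P(x_F)=\Lambda^2$.

In this state $Q$ is a function of $x$ with $\langle|Q|\rangle=O(\Lambda)$, so Eq. (3) gives $R=O(g\Lambda^2)N$. Completing the square in $\alpha$, with $\xi$ in place of $h-\mu$ in Eq. (5), gives

$$\mathcal K-S\le F[\Delta]-F[0]=N\nu\Lambda^2\,[1/\lambda-\ell+O(1)].$$

Taking $\ell-1/\lambda$ to be a large constant completes the proof of (i).

For a minimizer, (i) and Eq. (A3) imply $S\gtrsim Ne^{-2/\lambda}$ and $\mathcal K\le(1+O(g))S$. Equation (A1) then gives (ii).

*The triplet share.* Return to $\Delta_{rs}=g_{rs}\alpha_{rs}$ for a minimizer. Choose $\Lambda=\sqrt g\,e^{-1/\lambda}$, and put $\zeta=g\ln(1/g)$. Equations (A4) and (A5) give

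$$\|E^{1/2}\alpha-\tfrac12E^{-1/2}\Delta\|^2+\ell(\lambda_t-\lambda_s)S_e\lesssim\zeta S .\tag{A6}$$

We also have $\|\alpha\xi\|^2=\|\xi\alpha\|^2\lesssim S$, while $\|\Delta\|^2$ is of order $gS$. Therefore

$$\|E^{-1/2}\Delta\xi\|^2=2\,{\rm Tr}\,(\alpha\xi)^\dagger\Delta\xi+O(\sqrt\zeta\,S)\lesssim\sqrt\zeta\,S .$$

The left side equals $2\nu\ell\,\Phi(\Delta\xi)+O(\|\Delta\|^2)$. Here $\Phi(M)$ is the squared overlap of a column of $M$ with a Bloch wave $\psi$ of unit mean density, averaged over the Fermi curve and summed over columns. Together with Eq. (A6), this gives

$$\Phi(\Delta\xi)+N(A+C)\lesssim\sqrt\zeta\,\|\Delta\|^2 .\tag{A7}$$

The left side is a sum of nonnegative singlet and triplet contributions. Statement (iii) follows if it is $\gtrsim\|\Delta\|^2$ on singlet fields. This quadratic form has finite range and period two. By compactness of the Brillouin zone, it is enough to show that it vanishes on no nonzero singlet Bloch field.

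Write $\tau_\nu=(-1)^{j_\nu}$. A singlet field with $A=C=0$ alternates in sign along each line, so its spatial part is

$$\tau_1K_1f_1(j_2)+\tau_2K_2f_2(j_1).$$

The condition $\Phi(\Delta\xi)=0$ means that $\xi\Delta^\dagger\psi=0$ for every wave $\psi$ on the Fermi curve.

If the field has nonzero momentum modulo $\pi$, the shifted oval meets the original in finitely many points. Then $\Delta^\dagger\psi=0$ almost everywhere on the oval. By Eq. (8), $D(2-x_F^2)=0$, and the field vanishes.

At zero momentum, $\Delta^\dagger$ is a sum of multiples of $\tau_1\tau_2K_1$ and $\tau_1\tau_2K_2$, and a term $\beta_1\tau_1K_1+\beta_2\tau_2K_2$. These three terms have different parities under conjugation by $T_1$ and $T_2$, so each satisfies the condition separately. The first two anticommute with $x$, and are excluded because $x_F\ne0$.

For the third, $[x,\tau_\nu K_\nu]$ multiplies the norm of $\psi$ by $|\sin2k_\nu|$. Hence $|\beta_1\sin2k_1|=|\beta_2\sin2k_2|$ on the oval. Each sine vanishes at a point of the oval where the other does not, so $\beta_1=\beta_2=0$. This proves (iii).

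---

[1] L.-K. Lim, A. Lazarides, A. Hemmerich, and C. Morais Smith, EPL **88**, 36001 (2009); arXiv:0905.1281.

[2] L.-K. Lim *et al.*, Phys. Rev. A **82**, 013616 (2010); arXiv:1002.4423.

[3] H. Zhai *et al.*, Phys. Rev. Lett. **104**, 145301 (2010); G. Mazzucchi *et al.*, arXiv:1306.1441.

[4] B. Roy and I. F. Herbut, Phys. Rev. B **82**, 035429 (2010).

[5] H. Guo *et al.*, Phys. Rev. B **97**, 155146 (2018).

[6] D. Shaffer and L. H. Santos, Phys. Rev. B **108**, 035135 (2023); arXiv:2210.16324.

[7] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[8] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[9] J. de Boer and A. Schadschneider, Phys. Rev. Lett. **75**, 4298 (1995); Z. Szabó, arXiv:cond-mat/9807083.

[10] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[11] A. Mishra and A. Senthilkumar, arXiv:2612.23527, building in two dimensions on N. Chadha *et al.*, arXiv:2611.03241.

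[12] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. **162**, 435 (2013); M. Rumin, Duke Math. J. **160**, 567 (2011).
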